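\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\title[$g$-ary partitions in residue classes]{On the distribution of the $g$-ary partition function in residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $b_g(n)$ be the number of partitions of $n$ into powers of $g$. We prove that $b_g(n)$ is equidistributed modulo every integer coprime to $g$, and that its residue is asymptotically independent of every $g$-automatic sequence. As a consequence, every positive integer not divisible by $8$ divides a positive proportion of the binary partition numbers. This settles a conjecture of Alkauskas and a conjecture of Gasarch, Kaplitz and Metz.
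\end{abstract}
\maketitle

\section{Introduction}

For an integer $g \geq 2$ let $b_g(n)$ denote the number of partitions of $n$ whose parts are powers of $g$. The arithmetic study of these numbers began with Churchhouse \cite{Ch69}, who showed that $b_2(n)$ is even for $n \geq 2$ but never divisible by $8$. Much is now known modulo powers of $g$. For instance, Alkauskas \cite{Al99} and, independently, Andrews, Fraenkel and Sellers \cite{AFS15} expressed $b_g(n) \bmod g$ as a product over the base-$g$ digits of $n$.

Far less is known for other moduli. In 1999 Alkauskas \cite{Al99} conjectured that the congruence
\begin{equation}\label{eq:conj}
b_2(n) \equiv 0 \pmod M
\end{equation}
has infinitely many solutions whenever $8 \nmid M$ (see also the recent discussion by Zindulka \cite{Zi26}). He verified this for $M \leq 14$. \.Zmija \cite{Zm20} used a computer to extend the range to $M \leq 41$ and $M \in \{44,52,60,68,76\}$. He also proved that $b_g(n)$ visits every residue class modulo $M$ infinitely often if $2 < M \leq g+1$.

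The same problem was raised by Gasarch, Kaplitz and Metz \cite{GKM22} for the sequence
$$a_1 = 1, \qquad a_n = a_{n-1} + a_{\lfloor n/2 \rfloor},$$
which satisfies $a_n = b_2(2n)/2$. They conjectured that it contains infinitely many multiples of each $M$ not divisible by $4$. Van Doorn \cite{vD24} showed that for such $M \leq 15$ the multiples occur with positive lower density, and he proposed a conjecture on the densities of the residue classes. For a given base, each of these results reaches only finitely many moduli coprime to it.

Our aim is to treat all bases and all moduli coprime to the base, and to find how often each residue occurs. We will also show that the problem for an arbitrary modulus reduces to the case of a divisor of a power of $g$. The results are stated in Section \ref{sec:Main}. Section \ref{sec:Prelim} introduces the polynomials on which our method is based, and Section \ref{sec:Proofs} contains the proofs.

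\section{Main results}\label{sec:Main}

Our first result says that all residues are equally frequent.

\begin{thm}\label{thm:equi}
Let $g, M \geq 2$ be coprime. There is $c = c(g,M) > 0$ such that for every integer $a$ and all $X \geq 2$ we have
$$|\{0 \leq n < X : b_g(n) \equiv a \ (\mathrm{mod}\ M)\}| = \frac{X}{M} + O\left(\frac{X}{(\log X)^c}\right).$$
\end{thm}

In particular, the $p$-adic valuation of $b_g(n)$ is unbounded for every prime $p \nmid g$. For these primes this answers a question recorded in \cite{Zi26}. Theorem \ref{thm:equi} follows from an estimate for exponential sums, in which we write $e_M(x) = \exp(2\pi i x/M)$.

\begin{thm}\label{thm:sum}
Let $g, M \geq 2$ be coprime. There is $c = c(g,M) > 0$ with the following property. If $\alpha$ is a complex-valued $g$-automatic sequence and $h_0, \ldots, h_l$ are integers, not all divisible by $M$, then for $X \geq 2$ we have
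$$\sum_{0 \leq n < X} \alpha(n)\, e_M\bigl(h_0 b_g(n) + h_1 b_g(gn) + \cdots + h_l b_g(g^l n)\bigr) \ll \frac{X}{(\log X)^c}.$$
The implied constant depends on $g, M, l$ and $\alpha$.
\end{thm}

Periodic sequences are automatic, so the equidistribution persists along every arithmetic progression. We have made no attempt to optimize $c$. The sequence $b_g(n)$ is itself automatic modulo powers of $g$, which leads to a statement about arbitrary moduli.

\begin{cor}\label{cor:all}
Let $M = M_1M_2$, where $M_1$ is coprime to $g$ and $M_2$ divides a power of $g$. There is $c>0$ such that for every integer $a$ the number of $0 \leq n < X$ with $b_g(n) \equiv a \pmod M$ equals
$$\frac{1}{M_1} |\{0 \leq n < X : b_g(n) \equiv a \ (\mathrm{mod}\ M_2)\}| + O\left(\frac{X}{(\log X)^c}\right).$$
\end{cor}

For $g = 2$ we obtain the conjectures of Alkauskas and of Gasarch, Kaplitz and Metz, together with the exact densities.

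\begin{cor}\label{cor:binary}
The set of solutions of \eqref{eq:conj} has asymptotic density
$$\begin{cases}
1/M & \text{if } M \text{ is odd},\\
2/M & \text{if } M \equiv 2 \pmod 4,\\
4/(3M) & \text{if } M \equiv 4 \pmod 8.
\end{cases}$$
The set $\{n \geq 1 : M \mid a_n\}$ has asymptotic density $1/M$ if $M$ is odd, and $2/(3M)$ if $M \equiv 2 \pmod 4$.
\end{cor}

Neighboring values of $b_g$ are not independent. The next example shows how their joint distribution can be read from Theorem \ref{thm:sum}.

\begin{ex}
Let $M$ be odd and consider the triple
$$(b_2(2n-2),\, b_2(2n),\, b_2(2n+2))$$
modulo $M$. Put $u = \lceil n/2 \rceil$ and $(x,y,z) = (b_2(u), b_2(2u), b_2(4u))$. By the recurrence \eqref{eq:rec} below, the triple equals $(z-y, z, z+y)$ for even $n$ and $(z-2y+x, z-y, z)$ for odd $n$. Theorem \ref{thm:sum} shows that $(x,y,z)$ is equidistributed modulo $M$. Hence each triple of residues forming an arithmetic progression has frequency $(M+1)/(2M^3)$, and every other triple has frequency $1/(2M^3)$.
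\end{ex}

\section{Preliminaries}\label{sec:Prelim}

From now on we fix coprime $g, M \geq 2$ and a prime $p \mid M$. We write $b = b_g$ and put $b(t) = 0$ unless $t$ is a nonnegative integer. We also write
$$n^{(j)} = \lfloor n/g^j \rfloor, \qquad \chi(n) = \begin{cases} 1 & \text{if } p \nmid b(n),\\ 0 & \text{if } p \mid b(n). \end{cases}$$
Intervals consist of integers, and random elements of finite sets are chosen uniformly.

A sequence $\alpha$ is \emph{$g$-automatic} if there are only finitely many distinct sequences $\{\alpha(g^i n + r)\}_{n \geq 0}$ with $i \geq 0$ and $0 \leq r < g^i$. Such a sequence takes finitely many values. Equivalent definitions can be found in \cite[Chapters 5--6]{AS03}.

Let
$$B(z) = \sum_{n \geq 0} b(n)z^n = \prod_{i \geq 0} \frac{1}{1-z^{g^i}}, \qquad \Pi_s(z) = \prod_{0 \leq i < s} (1-z^{g^i}).$$
Then $\deg \Pi_s < g^s$ and
\begin{equation}\label{eq:mahler}
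\Pi_s(z)B(z) = B(z^{g^s}).
\end{equation}
The case $s=1$ gives
\begin{equation}\label{eq:rec}
b(t) - b(t-1) = b(t/g) \qquad (t \in \Z).
\end{equation}

Let $\cP$ be the group of integer-valued polynomials, with basis $\binom{x}{d}$, $d \geq 0$. If $P \in \cP$ has degree less than $2^a$, then $q = M^{a+1}$ is a period of $P$ modulo $M$. This follows from Vandermonde's identity, since $M$ divides $\binom{q}{u} = \frac{q}{u}\binom{q-1}{u-1}$ for $1 \leq u < 2^a$.

Let $\cP_p$ be the space of functions $\Z \to \F_p$ obtained by reducing $\cP$ modulo $p$. We call its elements polynomials as well. The functions $\binom{x}{d}$ form a basis of $\cP_p$, and the \emph{degree} of $P \in \cP_p$ is the largest $d$ occurring in its expansion. By Lucas' theorem and a count of dimensions, the polynomials of degree less than $p^a$ are exactly the functions with period $p^a$. We may therefore evaluate them at rational numbers whose denominators are coprime to $p$. If $u,v$ are such numbers and $u \not\equiv 0 \pmod p$, then $P(ux+v)$ has the same degree as $P$. Indeed, by periodicity we may take $u,v \in \Z$, and then the coefficient of $\binom{x}{d}$ in $\binom{ux+v}{d}$ is $u^d$. It follows that for nonconstant $P$ the difference $P(x)-P(x-u)$ has degree exactly $\deg P - 1$.

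On both $\cP$ and $\cP_p$ we have the summation operator $S$, given by $S\binom{x}{d} = \binom{x+1}{d+1}$. It satisfies
$$SP(x)-SP(x-1) = P(x), \qquad SP(-1) = 0.$$
For $0 \leq r < g^s$ we define linear operators $T_{s,r}$ by $T_{0,0} = \mathrm{id}$ and
$$T_{1,d}P(x) = SP(gx+d), \qquad T_{s+t,\,r+g^sr'} = T_{t,r'}\,T_{s,r}.$$
Thus $T_{s,r}$ reads the $s$ digits of $r$, starting with the least significant one. On $\cP$ and on $\cP_p$ it raises the degree by exactly $s$. Finally, put
$$G_P(z) = \sum_{x \geq 0}P(x)z^x, \qquad F_P(m) = \sum_{t \leq m} b(t)P(m-t),$$
so that $\sum_m F_P(m)z^m = B(z)G_P(z)$.

The following lemma is a form of the known description of $b(n)$ by nested sums; compare \cite{SZ17} and the linear relations used in \cite[Section 4]{Zm20}.

\begin{lem}\label{lem:pairing}
Let $0 \leq r < g^s$ and $x, m \geq 0$. The coefficient of $z^{g^sx+r}$ in $G_P(z)/\Pi_s(z)$ is $T_{s,r}P(x)$, and
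\begin{equation}\label{eq:pairing}
F_P(g^sm+r) = F_{T_{s,r}P}(m).
\end{equation}
Moreover, if $s \geq 1$, then
\begin{equation}\label{eq:b}
b(g^sm+r) = F_{P_{s,r}}(m), \qquad \text{where } P_{s,r} = T_{s-1,\lfloor r/g \rfloor}1.
\end{equation}
The polynomial $P_{s,r}$ has degree exactly $s-1$, both in $\cP$ and in $\cP_p$.
\end{lem}
\begin{proof}
Suppose that the first claim holds for $s$. After division by $1-z^{g^s}$, the coefficient of $z^{g^sx+r}$ becomes $ST_{s,r}P(x)$. Writing $x = gx'+d$ gives the claim for $s+1$. Now \eqref{eq:pairing} follows from $B(z)G_P(z) = B(z^{g^s})G_P(z)/\Pi_s(z)$. Since $B(z) = B(z^g)/(1-z)$, we have $b(n) = F_1(\lfloor n/g \rfloor)$, and this yields \eqref{eq:b}.
\end{proof}

We also need a lower bound for the support of a polynomial. It is a version of the weight inequality of Massey, Costello and Justesen \cite{MCJ73}. If $d$ has base-$p$ digits $d_0, d_1, \ldots$, put
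$$\vartheta(d) = \prod_{i \geq 0}\left(1-\frac{d_i}{p}\right).$$

\begin{lem}\label{lem:support}
If $P \in \cP_p$ is nonzero and has degree $d < p^a$, then $P(x) \neq 0$ for at least $\vartheta(d)p^a$ residues $x$ modulo $p^a$.
\end{lem}
\begin{proof}
We use induction on $a$, the case $a=0$ being clear. Write $x = p^{a-1}y+x'$ with $0 \leq y < p$ and $0 \leq x' < p^{a-1}$. By Lucas' theorem,
$$P(x) = \sum_{0 \leq u \leq d_{a-1}}\binom{y}{u}P_u(x'),$$
where $P_{d_{a-1}}$ is nonzero of degree $d \bmod p^{a-1}$. Whenever $P_{d_{a-1}}(x') \neq 0$, the sum is nonzero for at least $p-d_{a-1}$ values of $y$.
\end{proof}

\section{Proofs}\label{sec:Proofs}

Formula \eqref{eq:pairing} pairs a linear functional, determined by the leading digits $m$, with a polynomial, determined by the trailing digits $r$. In Proposition \ref{prop:spread} we show that the values of many independent functionals at this polynomial cannot be predicted. Proposition \ref{prop:blocks} shows that a biased distribution on many blocks $[g^jm, g^j(m+1))$ with $p \nmid b(m)$ would allow such a prediction. In Proposition \ref{prop:runs} we prove that a typical integer lies in many blocks with $p \nmid b(m)$. These facts are combined in Proposition \ref{prop:sum}, from which the results of Section \ref{sec:Main} follow.

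Until Proposition \ref{prop:sum}, implied constants and the meaning of ``large'' may depend on $g$, $M$ and $\alpha$, but not on $P$.

We begin with a change of variable which makes it easy to compare different values of $r$. Fix a nonzero $P \in \cP_p$. For $r,s \geq 0$ and $\bar r = r \bmod g^s$ let
$$R^r_s(y) = (ST_{s,\bar r}P)\left(\frac{y-\bar r}{g^s}\right).$$
This polynomial has degree $\deg P+s+1$. The definitions of $S$ and $T_{s,\bar r}$ give, for $s \geq 1$,
\begin{align}
R^r_s(\bar r-g^s) &= 0, \label{eq:R1}\\
T_{s,\bar r}P(x) &= R^r_{s-1}(g^sx+\bar r), \label{eq:R2}\\
R^r_s(y)-R^r_s(y-g^s) &= R^r_{s-1}(y). \label{eq:R3}
\end{align}

We say that $r$ \emph{splits at $s \geq 1$} if the polynomials $R^{r'}_s$ with $r' \equiv r \pmod{g^{s-1}}$ are not all equal. Define a linear map $W : \cP_p \to \cP_p^{\,g-1}$ by
$$W(P') = \left( (ST_{1,d}P')\Bigl(\frac{x-d}{g}\Bigr) - (ST_{1,0}P')\Bigl(\frac{x}{g}\Bigr) \right)_{1 \leq d < g}.$$
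The substitution $y = g^{s-1}x + (r \bmod g^{s-1})$ shows that
\begin{equation}\label{eq:split}
r \text{ splits at } s \iff W(T_{s-1,\, r \bmod g^{s-1}}P) \neq 0.
\end{equation}
The next two lemmas show that splitting is frequent.

\begin{lem}\label{lem:collision}
Let $k$ be large, $L = \lfloor k^{3/4} \rfloor$, and let $P \in \cP_p$ be nonzero of degree at most $k$. For every $R \in \cP_p$ and a random $r \in [0,g^L)$ we have
$$\Prob(R^r_{L-1} = R) \leq \exp(-k^{1/9}).$$
\end{lem}
\begin{proof}
We may assume that $\deg R = \deg P+L$. By \eqref{eq:R3}, the event in question forces $R^r_s = R_s$ for all $s<L$, where $R_s$ is a fixed polynomial of degree $\deg P+s+1$. By \eqref{eq:R1} it therefore implies
\begin{equation}\label{eq:zero}
R_s((r \bmod g^s)-g^s) = 0 \qquad (1 \leq s < L).
\end{equation}

Choose the least $a$ with $p^a \geq 3k$ and the least $I$ with $g^I \geq p^a$. Let $I \leq s<L$. Given $r \bmod g^{s-I}$, the number $r \bmod g^s$ falls in each class modulo $p^a$ with probability at least $1/(2p^a)$. By Lemma \ref{lem:support}, the conditional probability that the $s$-th equation in \eqref{eq:zero} fails is at least $\frac12\vartheta(\deg P+s+1)$.

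As $s$ runs over $[I,L)$, these degrees cover an interval $[vp^u,(v+1)p^u)$ contained in $[0,p^a)$, with $p^u \gg k^{3/4}$. The sum of $\vartheta$ over this interval is at least
$$p^{u-a}\left(\frac{p+1}{2}\right)^u \geq p^{3u/2-a} \gg k^{1/8}.$$
Some residue class of $s$ modulo $I$ thus contributes $\gg k^{1/8}/\log k$. Conditioning successively along this class proves the lemma.
\end{proof}

\begin{lem}\label{lem:split}
There is $c_0>0$ such that for every integer $k \geq 1$ one can find an integer $1 \leq L(k) \ll k^{3/4}$ with the following property. If $P \in \cP_p$ is nonzero of degree at most $k$ and $r \in [0,g^{L(k)})$ is random, then
$$\Prob\bigl(W(T_{L(k),r}P) \neq 0\bigr) \geq \eta(k), \qquad \text{where } \eta(k) = \frac{c_0}{(\log 2k)^5}.$$
\end{lem}
\begin{proof}
We first check that the probability is positive for the choice $L(k) = k$. If it were zero, then by \eqref{eq:split} the polynomial $R^r_{k+1}$ would depend only on $r \bmod g^k$. By Lemma \ref{lem:pairing} and \eqref{eq:R2}, the coefficient of $z^y$ in $G_P/\Pi_{k+2}$ is $R^y_{k+1}(y)$. These coefficients would then have period $g^kp^a$ for some $a$, so every pole of $G_P/\Pi_{k+2}$ in $\overline{\F}_p$ would satisfy $z^{g^k} = 1$. The polynomial $(1-z)^{k+1}G_P(z)$ would have to vanish at the other $g^{k+1}-g^k>k$ roots of $1-z^{g^{k+1}}$. This is impossible, as it is nonzero and has degree at most $k$.

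By taking $c_0$ small we can therefore handle all $k$ below a large constant. For larger $k$ we proceed by induction. Put $k' = \lfloor k^{3/4} \rfloor$ and $L(k) = k'+L(k')$. Inductively $L(k') \leq k'$, so $L(k) \leq 2k' \leq k$.

Choose the least $a$ with $p^a \geq 3k$. Take a random $r \in [0,g^{k'})$, and then a random $r' \in [0,g^{k'})$ congruent to $r$ modulo $p^a$. The number $r'$ is also uniformly distributed. By \eqref{eq:R2} and periodicity,
$$P'(x) := T_{k',r}P(x)-T_{k',r'}P(x) = (R^r_{k'-1}-R^{r'}_{k'-1})(g^{k'}x+r).$$
Since $R^r_0 = R^{r'}_0$, relation \eqref{eq:R3} shows that $\deg P' < k'$. Lemma \ref{lem:collision} gives
$$\Prob(P' = 0) \leq 2p^a\exp(-k^{1/9}) \leq \frac12.$$

Now take an independent random $r'' \in [0,g^{L(k')})$. With probability at least $\eta(k')/2$ we have $W(T_{L(k'),r''}P') \neq 0$. In that case $W$ is nonzero at one of the polynomials $T_{L(k'),r''}T_{k',r}P$ and $T_{L(k'),r''}T_{k',r'}P$. Each of them has the same distribution as the polynomial in the statement. The required probability is thus at least $\eta(k')/4$. This exceeds $\eta(k)$ for large $k$, because $(4/3)^5>4$.
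\end{proof}

\begin{prop}\label{prop:spread}
Let $k$ be large, $k \leq j<2k$ and $D \geq k^{19/20}$. Let $P \in \cP_p$ be nonzero of degree at most $k$. Let $\Lambda : \cP_p \to \F_p^D$ be a linear map whose restriction to the polynomials of degree less than $k/2$ is surjective, and let $\mathbf{v} \in \F_p^D$. For a random $r \in [0,g^j)$, the probability that $\Lambda(T_{j,r}P)$ differs from $\mathbf{v}$ in at most $D/(\log k)^7$ coordinates is at most $\exp(-k^{1/6})$.
\end{prop}
\begin{proof}
There are exactly $D$ integers $0 \leq d<k/2$ which are not degrees of elements of $\ker\Lambda$. Let $\cS$ be the set of the corresponding numbers $s = j-1-d$, and let $\sigma(r)$ count the $s \in \cS$ at which $r$ splits.

Put $L = L(3k)$ and $\eta = \eta(3k)$. Every $s \in \cS$ satisfies $s>L$. By Lemma \ref{lem:split} and \eqref{eq:split}, given $r \bmod g^{s-1-L}$, splitting at $s$ has probability at least $\eta$. The conditioning determines whether $r$ splits at each $s' \leq s-L$. Divide $\cS$ into classes $\cS_1, \ldots, \cS_L$ modulo $L$ and write $\sigma = \sigma_1+\cdots+\sigma_L$ accordingly. Successive conditioning gives $\E \exp(-\sigma_i) \leq \exp(-\eta|\cS_i|/2)$. By H\"older's inequality $\E\exp(-\sigma/L) \leq \exp(-\eta D/(2L))$, and hence
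\begin{equation}\label{eq:few}
\Prob(\sigma \leq \eta D/4) \leq \exp\left(-\frac{\eta D}{4L}\right).
\end{equation}

Choose the least $a$ with $p^a \geq 3k$. Let $\cR$ be a set of $r \in [0,g^j)$ with common values of $r \bmod p^a$ and of $\Lambda(T_{j,r}P)$. We claim that for $r,r' \in \cR$ and $s \in \cS$,
$$R^r_{s-1} = R^{r'}_{s-1} \quad \Longrightarrow \quad R^r_s = R^{r'}_s.$$
Otherwise, by \eqref{eq:R3}, the difference $R^r_s-R^{r'}_s$ is a nonzero constant and $R^r_{j-1}-R^{r'}_{j-1}$ has degree $j-1-s$. By \eqref{eq:R2} this is also the degree of $T_{j,r}P-T_{j,r'}P \in \ker\Lambda$, contrary to the definition of $\cS$.

Reveal the digits of $r$ one at a time, starting with the least significant. By the claim, if the first $s-1$ digits give a splitting at $s \in \cS$, then at least one value of the next digit cannot be continued to an element of $\cR$. Thus each splitting costs a factor $1-1/g$. More precisely, backward induction on the number of revealed digits gives $\E[\mathbf{1}_{\cR}(r)(1-1/g)^{-\sigma(r)}] \leq 1$, so that
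$$\Prob(r \in \cR,\ \sigma>\eta D/4) \leq (1-1/g)^{\eta D/4}.$$

The event in the statement is covered by at most $p^a(pD)^{D/(\log k)^7}$ such sets $\cR$. Together with \eqref{eq:few}, this bounds its probability by
$$\exp\left(-\frac{\eta D}{4L}\right) + p^a(pD)^{D/(\log k)^7}(1-1/g)^{\eta D/4}.$$
The result follows from $\eta \gg (\log k)^{-5}$, $D \leq k$ and $D/L \gg k^{1/5}$.
\end{proof}

The next lemma supplies the independent functionals to which Proposition \ref{prop:spread} will be applied.

\begin{lem}\label{lem:rank}
Let $k$ be large, let $Q$ be the largest power of $p$ not exceeding $k/2$, and let $\lambda$ be the largest integer with $(g+2)g^\lambda \leq Q$. Let $h = g^\lambda q$, where $q \geq 1$ is coprime to $g$, and define functionals on $\cP_p$ by
$$\varphi_m(P) = F_P(m+h)-F_P(m).$$
Assume that $k^{-1/2} \leq \beta \leq 1$ and $Y \geq k^2$. Let $\cM \subset [0,Y)$ have at least $\beta Y$ elements, each satisfying $\chi(m^{(\lambda+1)}) = 1$. Then the restrictions of $\varphi_m$, $m \in \cM$, to the polynomials of degree less than $k/2$ span a space of dimension $\gg \beta^2k$.
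\end{lem}
\begin{proof}
For $0 \leq a<(g+1)g^\lambda$ the polynomial $z^a\Pi_\lambda(z)$ has degree less than $Q$. Hence there is a $Q$-periodic $V_a \in \cP_p$, necessarily of degree less than $k/2$, with
$$G_{V_a}(z) = \frac{z^a\Pi_\lambda(z)}{1-z^Q}.$$
Put $f(t) = b(t+q)-b(t) \in \F_p$. By \eqref{eq:mahler},
$$\sum_{m \in \Z}\varphi_m(V_a)z^m = (z^{-h}-1)B(z)G_{V_a}(z) = \frac{z^a}{1-z^Q}\sum_{t \in \Z}f(t)z^{g^\lambda t}.$$
Let $E = \lceil 4/\beta \rceil$, so that $E \leq g^\lambda$. For $1 \leq u \leq E$ we obtain
\begin{equation}\label{eq:vector}
(\varphi_m-\varphi_{m-uQ})(V_a) = \sum_{0 \leq v<u} f\left(\frac{m-a-vQ}{g^\lambda}\right).
\end{equation}
Regarded as a vector indexed by $a$, this is supported on the classes $m-vQ$ modulo $g^\lambda$ with $0 \leq v<E$. These classes are distinct.

If $m \in \cM$, then the vector \eqref{eq:vector} is nonzero. Indeed, its entries on the class of $m$ are $f(m^{(\lambda)}-y)$ for $0 \leq y \leq g$. They include $f(t)$ and $f(t-1)$ for $t = gm^{(\lambda+1)}$. As $g \nmid q$, the recurrence \eqref{eq:rec} gives $f(t)-f(t-1) = -b(m^{(\lambda+1)}) \neq 0$.

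At most $Y/E+Q \leq \beta Y/2$ elements $m \in \cM$ have the property that $m-uQ \notin \cM$ for all $1 \leq u \leq E$. The other elements occupy at least $\beta g^\lambda/4$ classes modulo $g^\lambda$. A greedy choice among these classes gives at least $\beta g^\lambda/(8E) \gg \beta^2k$ nonzero vectors \eqref{eq:vector} with disjoint supports and with $m, m-uQ \in \cM$.
\end{proof}

We now come to the central estimate. Let $\alpha$ be $g$-automatic with $|\alpha| \leq 1$, and let $P \in \cP$ be nonzero modulo $p$. Put
\begin{equation}\label{eq:xi}
\xi(n) = \alpha(n)e_M(F_P(n)), \qquad Z_j(m) = \frac{1}{g^j}\sum_{0 \leq r<g^j}\xi(g^jm+r).
\end{equation}
The proof starts with two standard devices: the spectral proof of the mean ergodic theorem, and approximation of an average by a random sample, as in the work of Croot and Sisask \cite{CS10}.

\begin{prop}\label{prop:blocks}
Let $\delta = 1/400$. If $K \geq 1$, $\deg P \leq \sqrt K$, $N \geq 3K$ and $n \in [0,g^N)$ is random, then
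$$\sum_{j=1}^{K}\E\left[\chi(n^{(j)})\,|Z_j(n^{(j)})|\right] \ll K^{1-\delta}.$$
\end{prop}
\begin{proof}
We bound the terms with $j<\sqrt K$ trivially and divide the others into dyadic ranges. It then suffices to prove that
\begin{equation}\label{eq:dyadic}
\sum_{k \leq j<2k}\E\left[\chi(n^{(j)})\,|Z_j(n^{(j)})|\right] \ll k^{1-\delta}
\end{equation}
when $k$ is large, $\deg P \leq k$ and $N \geq 3k$. We redefine $\xi$ to be zero outside $[0,g^N)$ and put
$$\gamma = k^{-\delta}, \qquad \omega = \lfloor \gamma^{-20} \rfloor = \lfloor k^{1/20} \rfloor.$$
Let $q \leq k^{O(1)}$ be a power of $M$ which is a period modulo $M$ of all elements of $\cP$ of degree at most $3k$. Let $\kappa$ be the least integer with $g^\kappa \geq kq$, and let $\lambda$, $h$, $\varphi_m$ be as in Lemma \ref{lem:rank}. Note that $\kappa, \lambda \ll \log k$.

\smallskip
\emph{Step 1: an almost periodic average.} For $k \leq j<2k$ write $j = i+J$ with $\omega \mid i$ and $\omega \leq J<2\omega$. Put $\rho = g^{J-\kappa}$ and
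$$A_j(n) = \frac1\rho\sum_{0 \leq u<\rho}\xi(n+ug^iq), \qquad \varepsilon_j = \frac{1}{g^N}\sum_{n \in \Z}|A_j(n+g^jh)-A_j(n)|^2.$$
Let $\widehat\xi$ be the Fourier transform of $\xi$, and let $\|\cdot\|$ denote the distance to the nearest integer. Since $g^jh = g^iq \cdot \rho g^{\kappa+\lambda}$, Parseval's identity gives
$$\varepsilon_j \ll \frac{1}{g^N}\int_0^1|\widehat\xi(\theta)|^2\min\{y^{-2},\, 1,\, (g^{\kappa+\lambda}y)^2\}\,d\theta, \qquad y = \rho\|g^iq\theta\|.$$
For fixed $i$ and $\theta$ the values of $y$ form a geometric progression with ratio $g$, so the sum of the minima over $J$ is $O(\log k)$. There are $O(k/\omega)$ values of $i$, hence $\sum_j\varepsilon_j \ll \gamma^{20}k\log k$. It follows that $\varepsilon_j \leq \gamma^{10}$ for all but $O(\gamma k)$ values of $j$. Fix a $j$ with this property and put $Y = g^{N-j} > g^k$.

For $u_1, \ldots, u_\omega \in [0,\rho)$ let
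$$A(n) = \frac1\omega\sum_{\nu=1}^{\omega}\xi(n+u_\nu g^iq).$$
If the $u_\nu$ are random and independent, then $\sum_n|A(n)-A_j(n)|^2$ has expectation at most $g^N/\omega$. We can therefore fix them so that
\begin{equation}\label{eq:periodic}
\sum_{n \in \Z}|A(n+g^jh)-A(n)|^2 \ll \gamma^{10}g^N.
\end{equation}
All the shifts $u_\nu g^iq$ are smaller than $g^j/k$. Thus the mean of $A$ over $[g^jm,g^j(m+1))$ differs from $Z_j(m)$ by at most $2/k$.

\smallskip
\emph{Step 2: dependence on the trailing digits.} Let $n = g^jm+r$ with $0 \leq m<Y-1$ and $0 \leq r<g^j$. Write $r = g^iv+r'$ with $0 \leq r'<g^i$. The polynomial $P' = T_{i,r'}P$ has period $q$ modulo $M$. By \eqref{eq:pairing}, for $0 \leq u<\rho$ we have
$$F_P(n+ug^iq)-F_P(n) \equiv \sum_{t=1}^{uq}b(g^Jm+v+t)P'(-t) \pmod M.$$
Here $0 \leq v+t<2g^J$. By \eqref{eq:b}, the right side equals $F_{P_1}(m)+F_{P_2}(m+1)$ for some $P_1,P_2 \in \cP$ of degree less than $J$. These polynomials depend on $r$ and $u$, but not on $m$.

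Define the \emph{type} $\tau(r)$ to consist of the number $v$, the sequence $\{\alpha(g^ix+r')\}_{x \geq 0}$, and the polynomials $P_1,P_2$ modulo $M$ for $u = u_1, \ldots, u_\omega$. As $\alpha$ is automatic, the number of types is
\begin{equation}\label{eq:types}
O(g^JM^{2J\omega}) = \exp(O(k^{1/10})).
\end{equation}
By construction, there is a function $\Psi$ such that
\begin{equation}\label{eq:factor}
A(g^jm+r) = e_M(F_P(g^jm+r))\,\Psi(m,\tau(r)).
\end{equation}

\smallskip
\emph{Step 3: there are few biased blocks.} Let
$$\cM = \{0 \leq m<Y-h-1 : \chi(m^{(\lambda+1)}) = 1,\ |Z_j(m)| \geq \gamma\}.$$
We claim that $|\cM| \leq \gamma Y$. Suppose the contrary, and for a type $\tau$ put
$$\cM_\tau = \{m \in \cM : |\Psi(m,\tau)| \geq \gamma/2\}.$$
Since $|A| \leq 1$, the last observation of Step 1 and \eqref{eq:factor} show that each $m \in \cM$ lies in $\cM_{\tau(r)}$ for at least $\gamma g^j/3$ values of $r$. Hence $|\cM_{\tau(r)}| \geq \gamma^2Y/6$ for at least $\gamma^2g^j/6$ values of $r$.

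Call $m$ \emph{bad} for $r$ if $|A(g^j(m+h)+r)-A(g^jm+r)| \geq \gamma/M$. By \eqref{eq:periodic} there are $O(\gamma^8g^N)$ such pairs. So only $O(\gamma^3g^j)$ values of $r$ have more than $\gamma^5Y$ bad $m$. By \eqref{eq:types} we find a type $\tau$ with $|\cM_\tau| \geq \gamma^2Y/6$, and a set $\cR$ of numbers $r$ of type $\tau$, each with at most $\gamma^5Y$ bad $m$, such that
\begin{equation}\label{eq:many}
|\cR| \geq g^j\exp(-O(k^{1/10})).
\end{equation}

Let $r \in \cR$, and let $m \in \cM_\tau$ not be bad for $r$. By \eqref{eq:factor}, the integer $\Delta = F_P(g^j(m+h)+r)-F_P(g^jm+r)$ satisfies
$$|\Psi(m+h,\tau)-e_M(-\Delta)\Psi(m,\tau)| < \gamma/M.$$
Distinct $M$-th roots of unity are at distance at least $4/M$, and $|\Psi(m,\tau)| \geq \gamma/2$. The inequality therefore determines $\Delta$ modulo $M$. By \eqref{eq:pairing}, the reduction of $\Delta$ modulo $p$ is $\varphi_m(T_{j,r}P)$. Consequently there are $w_m \in \F_p$, independent of $r$, such that
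\begin{equation}\label{eq:predict}
\varphi_m(T_{j,r}P) = w_m
\end{equation}
whenever $r \in \cR$ and $m \in \cM_\tau$ is not bad for $r$.

Put $\beta = \gamma^2/12$ and $D = \lceil k^{19/20} \rceil$. We have $\beta^2k \gg k^{99/100}$. By Lemma \ref{lem:rank}, as long as $\beta Y$ elements of $\cM_\tau$ remain, we can remove $D$ of them whose functionals $\varphi_m$ are independent on the polynomials of degree less than $k/2$. This produces disjoint $D$-element sets covering at least $\beta Y$ elements. For each $r \in \cR$, at least half of these sets contain at most $24\gamma^3D$ bad elements. So one of the sets has this property for at least half of all $r \in \cR$.

Let $\Lambda$ be the map formed by the functionals of this set. Since $24\gamma^3 \leq (\log k)^{-7}$, Proposition \ref{prop:spread} and \eqref{eq:predict} give $|\cR| \leq 2g^j\exp(-k^{1/6})$. This contradicts \eqref{eq:many}, and the claim follows.

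\smallskip
As $h \leq k^{O(1)}$ and $Y>g^k$, the claim shows that
$$\E\left[\chi(n^{(j+\lambda+1)})\,|Z_j(n^{(j)})|\right] \ll \gamma$$
for all but $O(\gamma k)$ values of $j \in [k,2k)$. The conditional expectation of $Z_j(n^{(j)})$ given $n^{(j+\lambda+1)}$ is $Z_{j+\lambda+1}(n^{(j+\lambda+1)})$. We may thus replace the former by the latter in this bound. Shifting the index by $\lambda+1 \ll \log k$ gives \eqref{eq:dyadic}.
\end{proof}

To remove the weight $\chi$, we must control long runs of zeros in the sequence $\chi(n^{(j)})$, $j \geq 0$. Call $m \geq 0$ \emph{$s$-flat} if $F_P(m) = 0$ for all $P \in \cP_p$ of degree less than $s$.

\begin{lem}\label{lem:flat}
Let $s \geq 1$ and $m, v \geq 0$.
\begin{enumerate}[\rm (a)]
\item The number $v^{(s)}$ is $s$-flat if and only if $\chi(v^{(u)}) = 0$ for $0 \leq u<s$.
\item If $\chi$ vanishes on $[g^sm,g^s(m+1))$, then $m$ is $s$-flat.
\item If $Q$ is a power of $p$ and $m$ is $Q$-flat, then $z^Q-1$ divides $U_m(z) = \sum_{t \leq m}b(t)z^t$ in $\F_p[z]$.
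\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:b} we have $b(v^{(u)}) = F_P(v^{(s)})$ for a polynomial $P$ of degree exactly $s-u-1$ modulo $p$. This proves (a).

For (b), we use $b(t) = b(gt)-b(gt-1)$ to see successively that $\chi$ vanishes on $(g^um,g^u(m+1))$ for $u = s, s-1, \ldots, 1$. Now apply (a) to $v = g^s(m+1)-1$.

Part (c) holds because the indicator function of each residue class modulo $Q$ has degree less than $Q$.
\end{proof}

\begin{prop}\label{prop:runs}
There is $c>0$ such that for all $N, s \geq 1$, $j \geq 0$ and a random $n \in [0,g^N)$ we have
$$\Prob\bigl(\chi(n^{(j)}) = \cdots = \chi(n^{(j+s-1)}) = 0\bigr) \ll s^{-c}.$$
\end{prop}
\begin{proof}
For a power $Q$ of $p$, let $\cB_Q$ be the set of $Q$-flat $m$ with $\chi(m) = 1$. We will show that for every interval $I$ of at most $pQ$ nonnegative integers,
\begin{equation}\label{eq:births}
\sum_{j \in I}\Prob(n^{(j)} \in \cB_Q) \ll Q^{-c}.
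\end{equation}
This is sufficient. Indeed, as $\chi(0) = 1$, on the event in the statement there is a least $u \geq s$ with $\chi(n^{(j+u)}) = 1$. By Lemma \ref{lem:flat}(a) we have $n^{(j+u)} \in \cB_Q$, where $Q \leq u<pQ$. We then sum \eqref{eq:births} over $Q>s/p$.

We may assume that $Q$ is large. If $m<w$ lie in $\cB_Q$, then $z^Q-1$ divides the nonzero polynomial $U_w-U_m$, so $w-m>Q$. In the same way, every element of $\cB_Q$ is at least $Q$. Hence each term of \eqref{eq:births} is at most $1/Q$, and the terms with $j \geq N$ vanish. At the cost of $O(Q^{-1/2})$ we can therefore assume that $N-j \geq Q^{1/2}$ for all $j \in I$.

Define $\lambda$ by $g^\lambda \leq Q^{1/4}<g^{\lambda+1}$ and put $\mu = 8(\lambda+1)$, so that $g^\mu>Q^2$. Call $m \in \cB_Q$ \emph{crowded} if there is $w \in \cB_Q$ with $m<w \leq m+g^\lambda Q$. We first show that a crowded $m$ forces many values of $b$ to vanish modulo $p$.

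By \eqref{eq:mahler}, the polynomial $\Pi_\lambda(z)U_m(z)$ differs from $U_{m^{(\lambda)}}(z^{g^\lambda})$ only in terms of degree between $m+1$ and $m+g^\lambda$. The same holds with $w$ in place of $m$. By Lemma \ref{lem:flat}(c), the sum
$$\sum_{m^{(\lambda)}<t \leq w^{(\lambda)}}b(t)z^{g^\lambda t} \in \F_p[z]$$
is thus congruent modulo $z^Q-1$ to a polynomial with at most $2g^\lambda$ terms. As $w^{(\lambda)}-m^{(\lambda)} \leq Q$, its exponents are distinct modulo $Q$. So at most $2g^\lambda$ integers $t \in (m^{(\lambda)},w^{(\lambda)}]$ have $\chi(t) = 1$.

It follows that $\chi$ vanishes on all but $2g^\lambda+2$ of the blocks $[g^\lambda x,g^\lambda(x+1))$ which meet $[m^{(\lambda)},w^{(\lambda)}]$. By Lemma \ref{lem:flat}(b), the number $v^{(2\lambda)}$ is $\lambda$-flat for all $v \in (m,m+Q]$ with at most
$$(2g^\lambda+2)g^{2\lambda} \leq 4Q^{3/4} \leq Q/2$$
exceptions. Moreover, each $v \in (m,m+Q]$ satisfies $v \bmod g^\mu<Q$ or $v^{(\mu)} = m^{(\mu)}$. In the second case $v^{(\mu)}$ is not $\mu$-flat, because $\chi(m) = 1$. Lemma \ref{lem:flat}(a) then gives $\chi(v^{(u)}) = 1$ for some $0 \leq u<\mu$.

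Let $\mathcal{E}_j$ be the event that $n^{(j+2\lambda)}$ is $\lambda$-flat and that $\chi(n^{(j+u)}) = 1$ for some $0 \leq u<\mu$. Put $Y = g^{N-j}$. The intervals $(m,m+Q]$ with $m \in \cB_Q \cap [0,Y)$ are disjoint, and all but at most one of them lie in $[0,Y)$. At most $Y/(g^\lambda Q)+1$ of these $m$ are not crowded. Consequently,
\begin{equation}\label{eq:charge}
\Prob(n^{(j)} \in \cB_Q) \leq \frac{1}{g^\lambda Q}+\frac2Y+\frac2Q\left(\frac1Q+\Prob(\mathcal{E}_j)\right) \ll Q^{-5/4}+\frac{\Prob(\mathcal{E}_j)}{Q}.
\end{equation}

We estimate $\Prob(\mathcal{E}_j)$ on average. Put
$$K = \lfloor Q^{1/3} \rfloor, \qquad \sigma_j = \sum_{u=1}^{K}\chi(n^{(j+2\lambda+u)}).$$
The indicator function of the $\lambda$-flat numbers is $p^{-\lambda}\sum_P e_p(F_P(\cdot))$, where $P$ runs over the combinations of $\binom{x}{d}$, $d<\lambda$, with coefficients in $[0,p)$. To each $P \neq 0$ we apply Proposition \ref{prop:blocks} with modulus $p$, with $\alpha = 1$, and with the random number $n^{(j+2\lambda)} \in [0,g^{N-j-2\lambda})$. We obtain
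$$\E\left[\sigma_j\mathbf{1}_{\mathcal{E}_j}\right] \ll Kp^{-\lambda}+K^{1-\delta} \ll KQ^{-2c_1}$$
for some constant $0<c_1<1/10$. Hence
\begin{equation}\label{eq:large_sigma}
\Prob(\mathcal{E}_j,\ \sigma_j \geq KQ^{-c_1}) \ll Q^{-c_1}.
\end{equation}

Now fix $n$ and consider, among $K$ consecutive integers, those $j$ for which $\mathcal{E}_j$ holds and $\sigma_j<KQ^{-c_1}$. If $j_0$ is the least of them, then at most $KQ^{-c_1}+2\mu$ indices $i \in [j_0,j_0+K+\mu)$ have $\chi(n^{(i)}) = 1$. Each $j$ under consideration lies in $(i-\mu,i]$ for one of these indices. So there are $O(KQ^{-c_1}\log Q)$ such $j$. Together with \eqref{eq:large_sigma} this gives
$$\sum_{j \in I}\Prob(\mathcal{E}_j) \ll Q^{1-c_1}\log Q.$$
By \eqref{eq:charge} we get \eqref{eq:births} with $c = c_1/2$.
\end{proof}

\begin{prop}\label{prop:sum}
There is $c = c(g,M)>0$ such that every sequence $\xi$ as in \eqref{eq:xi} satisfies
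$$\sum_{0 \leq n<X}\xi(n) \ll \frac{X}{(\log X)^c}$$
for $X \geq 2$. The implied constant may also depend on $\deg P$.
\end{prop}
\begin{proof}
Let $X$ be large and let $N$ be the least integer with $g^N \geq X$. Put $K = \lfloor N/3 \rfloor$ and $s = \lfloor K^{\delta/2} \rfloor$, and take a random $n \in [0,g^N)$. Choose $\lfloor K/s \rfloor$ disjoint intervals of $s$ integers in $[1,K]$. By Proposition \ref{prop:runs} and Markov's inequality, with probability $1-O(s^{-c'})$ at least half of them contain a $j$ with $\chi(n^{(j)}) = 1$. Here $c'$ is the exponent from that proposition. Proposition \ref{prop:blocks} now yields
$$\E\min_{1 \leq j \leq K}|Z_j(n^{(j)})| \ll s^{-c'}+sK^{-\delta} \ll K^{-2c}$$
for some $c>0$.

Thus the blocks $[g^jm,g^j(m+1))$ with $j \leq K$ and $|Z_j(m)| \leq K^{-c}$ cover all but $O(K^{-c}g^N)$ elements of $[0,g^N)$. The maximal ones among them are disjoint, and at most one of these meets both $[0,X)$ and its complement. The sum in question is therefore $O(K^{-c}g^N+g^K)$, which is the required bound.
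\end{proof}

We can now deduce the results of Section \ref{sec:Main}.

\begin{proof}[Proof of Theorems \ref{thm:equi} and \ref{thm:sum}]
We may assume that $|\alpha| \leq 1$. After dividing $M, h_0, \ldots, h_l$ by their greatest common divisor, we can choose a prime $p \mid M$ which does not divide some $h_u$. Write $n = gm+d$ with $0 \leq d<g$. By \eqref{eq:b},
$$\sum_{u=0}^{l}h_ub(g^un) = F_P(m), \qquad \text{where } P = \sum_{u=0}^{l}h_uP_{u+1,\,g^ud}.$$
The polynomial $P_{u+1,\,g^ud}$ has degree exactly $u$ modulo $p$, so $P$ is nonzero modulo $p$. Theorem \ref{thm:sum} follows by applying Proposition \ref{prop:sum}, for each $d$, with the automatic sequence $\{\alpha(gm+d)\}_{m \geq 0}$. Taking $\alpha = 1$ and $l = 0$ and using orthogonality of characters, we obtain Theorem \ref{thm:equi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
We first verify that $b(n) \bmod M_2$ is $g$-automatic. Suppose that $P \in \cP$ satisfies
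\begin{equation}\label{eq:lipschitz}
P(x+g^u) \equiv P(x) \pmod{g^{u+1}} \qquad (x \in \Z,\ u \geq 0).
\end{equation}
By induction on $u$, any sum of $g^u$ consecutive values of $P$ is divisible by $g^u$. The difference $T_{1,d}P(x+g^u)-T_{1,d}P(x)$ is a sum of $g^{u+1}$ consecutive values of $P$, so $T_{1,d}P$ also satisfies \eqref{eq:lipschitz}. Starting from $P = 1$, we see that \eqref{eq:lipschitz} holds for all the polynomials $P_{s,r}$. They therefore give only finitely many functions modulo $M_2$, and automaticity follows from \eqref{eq:b}.

Let $\alpha$ be the indicator function of the condition $b(n) \equiv a \pmod{M_2}$. The number we wish to compute is
$$\frac{1}{M_1}\sum_{0 \leq h<M_1}e_{M_1}(-ha)\sum_{0 \leq n<X}\alpha(n)e_{M_1}(hb(n)).$$
The term $h = 0$ is the main term, and Theorem \ref{thm:sum} bounds the others.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:binary}]
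For $n \geq 1$ we have $b_2(2n) = b_2(2n+1) = 2a_n$. The identity $a_{2n+1} = a_{2n-1}+2a_n$ shows that all terms with odd index are odd. Hence $a_{2n} = a_{2n-1}+a_n \equiv 1+a_n \pmod 2$. We recover the fact, due to Churchhouse \cite{Ch69}, that $a_n$ is even exactly when the $2$-adic valuation of $n$ is odd. Such $n$ have density $1/3$.

So $b_2(n)$ is divisible by $1$, $2$ and $4$ on sets of density $1$, $1$ and $1/3$, respectively. Corollary \ref{cor:all} now gives the first assertion. The second follows because $M \mid a_n$ if and only if $2M \mid b_2(2n)$.
\end{proof}

\end{document}
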